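\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\e{\varepsilon}
\def\R{\mathbb{R}}
\def\g{\gamma}
\def\s{\sigma}
\def\vp{\varphi}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\jp}[1]{\langle #1\rangle}
\allowdisplaybreaks

\begin{document}

\title{\Large\bf A compactness theorem for the nonumbilic fractional Yamabe problem in the optimal range of dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\g\in(0,1)$, and let $(X^{n+1},g^+)$ be an asymptotically hyperbolic manifold whose scalar curvature tends to $-n(n+1)$ faster than the square of a defining function. Under the usual positivity assumptions, we prove that if $n\ge 2+2\g$, then positive solutions of the critical and subcritical fractional Yamabe equations on the conformal infinity can blow up only at umbilic points. In particular, they form a compact set when there are no such points. We also show that this conclusion fails whenever $2\le n<2+2\g$. Kim, Musso and Wei had obtained compactness under restrictions that range from $n\ge7$ to $n\ge4$ as $\g$ increases.
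\end{abstract}

\section{Introduction}

Let $(X,g^+)$ be a smoothly conformally compact, asymptotically hyperbolic manifold of dimension $n+1\ge3$, with connected conformal infinity $(M,[h])$. A representative $h$ determines a defining function $t$ such that, near $M$,
\[
g^+=\frac{dt^2+h_t}{t^2},\qquad h_t=h-2t\,\Pi+O(t^2),
\]
where $\Pi$ is the second fundamental form of $M$. For $\g\in(0,1)$, let $P=P^\g_h$ be the fractional conformal Laplacian of Graham and Zworski \cite{GZ}. The fractional Yamabe problem, posed by Gonz\'alez and Qing \cite{GQ}, concerns the positive solutions of
\begin{equation}\label{eq:main}
Pu=u^p\quad\text{on }M,\qquad 1<p\le p_*:=\frac{n+2\g}{n-2\g}.
\end{equation}
Those with $p=p_*$ give the metrics in $[h]$ of constant fractional scalar curvature.

Kim, Musso and Wei \cite{KMW2} studied a priori estimates for \eqref{eq:main} under the assumptions
\begin{equation}\label{eq:hyp}
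\lambda_1(-\Delta_{g^+})>\frac{n^2}{4}-\g^2,\qquad P>0,\qquad R_{g^+}+n(n+1)=o(t^2)\ \text{ as }t\to0.
\end{equation}
None of these depends on the choice of $h$. The last one forces $\operatorname{tr}\Pi=0$, so the umbilic points of $M$ are the zeros of $\Pi$. Their work leaves the following open.

\begin{question}
Assume \eqref{eq:hyp} and that $M$ has no umbilic point. For which $n$ and $\g$ are the positive solutions of \eqref{eq:main}, with $p$ bounded away from $1$, necessarily uniformly bounded?
\end{question}

It is shown in \cite{KMW2} that they are bounded in each of the following cases:
\begin{itemize}
\item $n\ge7$;
\item $n=6$ and $\g>\sqrt{1/19}$;
\item $n=5$ and $\g>1/2$;
\item $n=4$ and $\g>\sqrt{5/11}$.
\end{itemize}
The case $\g=1/2$ is a variant of Escobar's boundary Yamabe problem. For that problem, compactness in the absence of umbilic points is due to Almaraz \cite{Al} when $n\ge6$, and to Kim, Musso and Wei \cite{KMW3} when $n=3,4,5$. For $\g\ne1/2$ we know of no answer outside the above list.

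In this paper, we answer the question for all $n$ and $\g$.

\begin{theorem}\label{thm:1}
Let $\g\in(0,1)$, $n\ge2+2\g$ and $p_0>1$, and assume \eqref{eq:hyp}. For every compact set $\Omega\subset\{\Pi\ne0\}$ there is a constant $C$ such that $u\le C$ on $\Omega$ for all smooth positive solutions of \eqref{eq:main} with $p_0\le p\le p_*$. If $M$ has no umbilic point, then all these solutions satisfy
\[
C^{-1}\le u\le C\quad\text{on }M,\qquad \|u\|_{C^k(M)}\le C_k\quad\text{for every }k.
\]
\end{theorem}

Thus the theorem covers all $\g$ when $n\ge4$, and $\g\le1/2$ when $n=3$. This range cannot be enlarged.

\begin{theorem}\label{thm:2}
Let $\g\in(0,1)$ and $2\le n<2+2\g$. There is a manifold $(X,g^+)$ satisfying \eqref{eq:hyp}, whose conformal infinity is a flat torus without umbilic points, on which \eqref{eq:main} has positive solutions $u_p$ with $\max u_p\to\infty$ as $p\uparrow p_*$.
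\end{theorem}

To prove Theorem \ref{thm:1}, we write \eqref{eq:main} as an integral equation with the Green function $G$ of $P$. The geometry then enters through one number: the spherical mean of the second order term of $G$ at the diagonal. We show that this number is positive at every nonumbilic point. After that, all the leading terms in the Pohozaev identity around a suitably chosen bubble have the same sign. No analysis of isolated or isolated simple blow-up points is needed.

Theorem \ref{thm:1} is a counterpart of the vanishing of the Weyl tensor at blow-up points of the Yamabe equation; see Khuri--Marques--Schoen \cite{KMS}. In large dimensions there are noncompactness examples, due to Brendle \cite{Br} and Brendle--Marques \cite{BM} for the Yamabe problem and to Kim--Musso--Wei \cite{KMW4} for the fractional one. Blow-up analysis by means of integral equations was developed by Jin--Li--Xiong \cite{JLX} and Li--Xiong \cite{LX}. Test functions corrected by a term linear in $\Pi$ were used by Marques \cite{Ma} and, in the fractional setting, in \cite{KMW1}. In dimension three we estimate the correction by subtracting an explicit subsolution and integrating the remainder by parts, a technique of Chen--Jin--Ruan \cite{CJR}.

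Section \ref{sec:overview} collects the known results that we use and introduces the constant whose sign is at stake. In Section \ref{sec:proofs} we determine this sign and prove the two theorems.

\section{An overview}\label{sec:overview}

Put $\s=n-2\g$ and $\jp{y}=(1+|y|^2)^{1/2}$. Let $K_0(z)=c_{n,\g}|z|^{-\s}$ be the fundamental solution of $(-\Delta)^\g$ on $\R^n$. The pairing $\langle\cdot,\cdot\rangle$ is that of $L^2$.

Let $J=\partial_t\log\sqrt{\det h_t}$. The scalar curvature of $g^+$ is given by
\[
R_{g^+}+n(n+1)=2ntJ+t^2\Big(R_{h_t}-2\partial_tJ-J^2-\tfrac14|\partial_th_t|_{h_t}^2\Big).
\]
Hence the last condition in \eqref{eq:hyp} is equivalent to
\begin{equation}\label{eq:J}
J=J_1t+O(t^2),\qquad J_1=\frac{|\Pi|^2-R_h}{2(n-1)}.
\end{equation}
We use the following results.

\medskip
\textbf{(A)} (\cite{GZ,JS}) $P$ is a self-adjoint classical pseudodifferential operator with principal symbol $|\xi|_h^{2\g}$. If $h^\sharp=\vartheta^{4/\s}h$, then $P_{h^\sharp}u=\vartheta^{-p_*}P_h(\vartheta u)$.

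\medskip
\textbf{(B)} (\cite{CG,GQ}; see also \cite{KMW1}) Extend $t$ to a smooth positive function on $X$, put $\bar g=t^2g^+$, and let
\[
E(U)=\int_X t^{1-2\g}\big(|\nabla U|_{\bar g}^2+\mathcal V\,U^2\big)\ud v_{\bar g},\qquad
\mathcal V=t^{-2-\frac\s2}\Big(-\Delta_{g^+}-\frac{n^2}4+\g^2\Big)t^{\frac\s2}.
\]
Near $M$ we have $\mathcal V=-\s J/(2t)$, which is bounded by \eqref{eq:J}. Under the first and last conditions in \eqref{eq:hyp},
\[
\langle u,Pu\rangle=\kappa\min\{E(U):U\in\mathcal H,\ U|_M=u\},\qquad \kappa=\frac{2^{2\g-1}\Gamma(\g)}{\Gamma(1-\g)},
\]
where $\mathcal H=H^1(X,t^{1-2\g}\mathrm dv_{\bar g})$, and $E$ is positive definite on functions with zero trace.

If also $P>0$, then $E$ is positive definite on $\mathcal H$. Being a compact perturbation of the squared norm, it is coercive, and
\begin{equation}\label{eq:dual}
\langle F,P^{-1}F\rangle=\max_{U\in\mathcal H}\Big\{2\int_MFU\ud v_h-\kappa E(U)\Big\}.
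\end{equation}

\textbf{(C)} (\cite{CLO,Li}) If $1<p\le p_*$ and $w=K_0*w^p$ has a bounded positive solution on $\R^n$, then $p=p_*$ and $w$ is a bubble, that is,
\[
w(y)=\alpha_{n,\g}\Big(\frac{\lambda}{\lambda^2+|y-y_0|^2}\Big)^{\s/2},\qquad\lambda>0,\ y_0\in\R^n.
\]

\textbf{(D)} (\cite{CFW,DDS}) Let $w$ be a bubble and $q=p_*w^{p_*-1}$. The operator $\mathcal K\psi=K_0*(q\psi)$ is compact and self-adjoint on $L^2(q\ud y)$. Its top eigenvalue is $p_*$, with eigenspace $\R w$. The next is $1$, and its eigenspace is the tangent space at $w$ to the family of bubbles.

\medskip
\textbf{(E)} (\cite{CFW}) Let $S$ be the best constant in $S\|u\|^2_{L^{2n/\s}}\le\|u\|_{\dot H^\g}^2$ on $\R^n$. Every real $u\in\dot H^\g$ can be written as $u=B+v$, where $B$ is a real multiple of a bubble and
\[
\|v\|_{\dot H^\g}^2\le C\big(\|u\|_{\dot H^\g}^2-S\|u\|_{L^{2n/\s}}^2\big).
\]

In the flat half-space, the minimizer in (B) with trace $f$ is given by $\widehat W(\xi,t)=\hat f(\xi)\vp(|\xi|t)$; see \cite{CS}. Here $\vp(t)=2^{1-\g}t^\g K_\g(t)/\Gamma(\g)$, with $K_\g$ the modified Bessel function, so that $\vp$ is decreasing, $\vp(0)=1$, and
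\[
L\vp=0,\qquad L:=-\partial_t^2-\frac{1-2\g}{t}\,\partial_t+1 .
\]
For functions on $(0,\infty)$ we write
\[
(f,g)=\int_0^\infty t^{1-2\g}fg\ud t,\qquad Q(f,g)=(f',g')+(f,g),\qquad A_k=\int_0^\infty t^{k-2\g}\vp^2\ud t .
\]
Let $\beta=1-\g^2$. For $\chi$ in the linear span $\mathcal S$ of $\vp$, $t\vp$, $t\vp'$ and $t^2\vp'$, define
\begin{equation}\label{eq:C}
N(\chi)=\frac{2(t\vp,\chi)-Q(\chi,\chi)}{A_1},\qquad
\mathcal C(\chi)=\frac{3n(n-2)-4(4n-5)\beta}{12(n-1)}+\frac{8N(\chi)}{n+2}.
\end{equation}
We shall see that the mean of the second order term of $G$ is at least a positive multiple of $\mathcal C(\chi)|\Pi|^2$. For $n\ge 4$, the inequality $\mathcal C(0)>0$ describes exactly the cases listed in the introduction. Our first task is to find a better $\chi$.

\section{Proofs}\label{sec:proofs}

\subsection{Two calculus lemmas}

\begin{lemma}\label{lem:moments}
We have
\[
Q(\vp,\vp)=\frac1\kappa=\frac{A_1}{\g},\qquad A_3=\frac23\beta A_1,\qquad \int_0^\infty t^{3-2\g}(\vp'^2+\vp^2)\ud t=(2-2\g)A_1 .
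\]
If $\g\le1/2$, then $A_2\ge A_1/2$.
\end{lemma}

\begin{proof}
By \cite[6.576.4]{GR},
\[
A_k=\frac{2^{k-2\g}}{\Gamma(\g)^2\,\Gamma(k+1)}\,\Gamma\Big(\frac{k+1}2\Big)^2\Gamma\Big(\frac{k+1}2+\g\Big)\Gamma\Big(\frac{k+1}2-\g\Big).
\]
Together with $Q(\vp,\vp)=-\lim_{t\to0}t^{1-2\g}\vp'=1/\kappa$, this gives the first two claims. The third follows by integrating $(L\vp,t^2\vp)=0$ by parts. For $\g<1/2$, the partial fraction expansion of the tangent gives
\[
\frac{A_2}{A_1}=\frac{\pi}{4}\Big(\frac14-\g^2\Big)\frac{\tan\pi\g}{\g}=\frac12\sum_{j\ge0}\frac{\frac14-\g^2}{(j+\frac12)^2-\g^2}\ge\frac12 .
\]
The case $\g=1/2$ follows by continuity.
\end{proof}

\begin{lemma}\label{lem:sign}
If $n\ge2+2\g$, then $\mathcal C(\chi)>0$ for some $\chi\in\mathcal S$.
\end{lemma}

\begin{proof}
Differentiating $L\vp=0$ gives $L\vp'=-(1-2\g)\vp'/t^2$, and therefore
\begin{equation}\label{eq:L}
L(t\vp)=-2\vp'-(1-2\g)\frac{\vp}{t},\qquad L(t\vp')=-2\vp,\qquad L(t^2\vp')=-4t\vp-(1+2\g)\vp'.
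\end{equation}
We also use $-\int_0^\infty t^{k+1-2\g}\vp\vp'\ud t=\frac12(k+1-2\g)A_k$ for $k\ge1$.

\emph{Case 1: $n\ge4$.} We have $(t\vp,t\vp)=A_3$ and $Q(t\vp,t\vp)=Q(\vp,t^2\vp)+A_1=A_1$. So the best multiple $\chi$ of $t\vp$ has $N(\chi)=4\beta^2/9$, and
\[
36(n-1)(n+2)\,\mathcal C(\chi)=9n(n-2)(n+2)-12(4n-5)(n+2)\beta+128(n-1)\beta^2 .
\]
The discriminant of this quadratic in $\beta$ is
\[
-144(n+2)(16n^3-88n^2+119n-50).
\]
The cubic factor equals $42$ at $n=4$ and increases for $n\ge4$. Hence $\mathcal C(\chi)>0$.

\emph{Case 2: $n=3$ and $\g\le1/2$.} Set
\[
\chi_0=-\frac{t^2\vp'}{4}+\frac{1+2\g}{8}\,t\vp,\qquad\chi_1=-t\vp' .
\]
By \eqref{eq:L}, $L\chi_1=2\vp$, and $\chi_0$ is a subsolution of $L\chi=t\vp$:
\[
L\chi_0=t\vp-\frac{1-4\g^2}{8}\,\frac{\vp}{t}.
\]
Both $\chi_0$ and $\chi_1$ vanish at $0$, while $t^{1-2\g}f'$ is bounded for $f=\vp,\chi_0,\chi_1$. So there are no boundary terms in the integrations by parts below, and $Q(\vp,\chi_0)=Q(\vp,\chi_1)=0$. From
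\[
(t\vp,\chi_0)=\tfrac58A_3,\qquad(\vp,\chi_0)=\tfrac12A_2,\qquad(\vp/t,\chi_0)=\tfrac38A_1
\]
we obtain
\begin{gather*}
N(\chi_0)=\frac5{12}\beta+\frac3{64}(1-4\g^2)=\frac{116\beta-27}{192},\\
(t\vp,\chi_1)-Q(\chi_0,\chi_1)=\frac{1-2\g}{2}A_2,\qquad Q(\chi_1,\chi_1)=(2-2\g)A_1 .
\end{gather*}
Maximizing $N$ over $\chi_0+\R\chi_1+\R\vp$ and using Lemma \ref{lem:moments}, we find $\chi$ with
\[
N(\chi)=N(\chi_0)+\frac{A_2^2}{A_1^2}\Big(\frac{(1-2\g)^2}{8(1-\g)}+\g\Big)
=N(\chi_0)+\frac{A_2^2}{A_1^2}\,\frac{1+4\g-4\g^2}{8(1-\g)}>N(\chi_0)+\frac1{32}.
\]
Therefore
\[
\mathcal C(\chi)>\frac{9-28\beta}{24}+\frac{116\beta-21}{120}=\frac{\g^2}{5}>0.\qedhere
\]
\end{proof}

\subsection{The Green function at a nonumbilic point}

In this subsection and the next, we assume \eqref{eq:hyp} and $n\ge2+2\g$. Thus $\s\ge2$ and $n\ge3$.

Let $G$ be the kernel of $P^{-1}$ with respect to $\mathrm dv_h$, and let $d$ be the distance on $M$. Then
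\begin{equation}\label{eq:Gbounds}
C^{-1}d^{-\s}\le G\le Cd^{-\s},\qquad|\nabla G|\le Cd^{-\s-1}.
\end{equation}
The upper bounds, and the lower bound near the diagonal, follow from (A). To get the lower bound everywhere, replace $U$ by $|U|$ in \eqref{eq:dual} and in its analogue for $P+1$. This shows that $P^{-1}$ and $(P+1)^{-1}$ have nonnegative kernels. By the resolvent identity, $G$ dominates the kernel of $(P+1)^{-k}$ for every $k\ge1$. The kernel of $(P+1)^{-1}$ has a positive lower bound near the diagonal and $M$ is connected, so for large $k$ the kernel of $(P+1)^{-k}$ has a positive lower bound on $M\times M$.

Given $x_0\in M$, choose $\vartheta$ with $\vartheta(x_0)=1$ and $d\vartheta(x_0)=0$ such that the scalar curvature of $h^\sharp=\vartheta^{4/\s}h$ vanishes at $x_0$. We can do this with $\log\vartheta$ bounded in $C^\infty$, uniformly in $x_0$. The Green function of $h^\sharp$ is $G^\sharp(x,x')=G(x,x')/(\vartheta(x)\vartheta(x'))$, and $|\Pi(x_0)|$ is unchanged.

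We use normal coordinates of $h^\sharp$ at $x_0$ and put $m=(x+x')/2$, $z=x-x'$. As the kernel of a classical operator of order $-2\g$ (see \cite[Chapter 7]{Ta}), $G^\sharp$ has an expansion
\begin{equation}\label{eq:Gexp}
G^\sharp(x,x')=k_0(m,z)+k_1(m,z)+k_2(m,z)+r(m,z),\qquad k_0=c_{n,\g}|z|_{h^\sharp(m)}^{-\s}.
\end{equation}
Here $k_j$ is smooth for $z\ne0$ and homogeneous of degree $j-\s$ in $z$, except that for $\s=2$ the function $k_2$ also contains a term $-b(m)\log|z|$. For some $\delta_0>0$,
\[
|r|+|z||\nabla_zr|+|\nabla_mr|\le C|z|^{2-\s+\delta_0}.
\]
All bounds are uniform in $x_0$. Since $G^\sharp$ is symmetric, $k_1$ is even in $z$.

Let $G_\e(y,y')=\e^\s G^\sharp(\e y,\e y')$, and now put $m=(y+y')/2$, $z=y-y'$. Define
\[
K_1(z)=k_1(0,z),\qquad K_2(y,y')=k_2(0,z)+m\cdot\nabla_mk_1(0,z)+\tfrac12\nabla^2_mk_0(0,z)(m,m).
\]
The second term of $K_2$ is odd in $(y,y')$. The third is a multiple of $\mathrm{Rm}(m,z,m,z)|z|^{-\s-2}$, and its average over $O(n)$ vanishes because the scalar curvature does. So the $O(n)$-average of $K_2$ is, for some $b\in\R$,
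\begin{equation}\label{eq:b}
b\,|z|^{2-\s}\quad\text{if }\s>2,\qquad -b\log|z|+\text{const}\quad\text{if }\s=2 .
\end{equation}

\begin{proposition}\label{prop:green}
The spherical mean of $K_1$ is zero, and $b\ge c\,|\Pi(x_0)|^2$ with $c=c(n,\g)>0$.
\end{proposition}

\begin{proof}
We write $h$ for $h^\sharp$. Fix a real radial $f\ne0$ with $\hat f\in C_c^\infty(\R^n\setminus\{0\})$. Put $F=(-\Delta)^\g f$ and $I=\int|\hat f|^2|\xi|^{2\g-2}\ud\xi$. With $\chi$ from Lemma \ref{lem:sign} and $\Pi=\Pi(x_0)$, define
\[
\widehat W=\hat f(\xi)\,\vp(|\xi|t),\qquad\widehat\Psi=-2\hat f(\xi)\,\frac{\Pi(\xi,\xi)}{|\xi|^3}\,\chi(|\xi|t).
\]
Let $F_\e=\e^{\s/2-n}F(\cdot/\e)$ and $U_\e=\e^{-\s/2}(W+\e\Psi)(\cdot/\e)$, both multiplied by a fixed cut-off function. The cut-off produces errors $O(\e^\infty)$.

By \eqref{eq:J}, up to terms of third order in $(x,t)$,
\begin{align*}
\sqrt{\det h_t}&=1-\tfrac16\mathrm{Ric}(x,x)+\tfrac12J_1t^2,\\
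h_t^{ij}&=\delta^{ij}+2t\,\Pi^{ij}+\tfrac13R_{ikjl}x^kx^l+2t\,x^k\partial_k\Pi^{ij}+t^2Z^{ij}.
\end{align*}
Here $J_1=|\Pi|^2/(2n-2)$, and comparing determinants gives $\operatorname{tr}Z=2|\Pi|^2-J_1$. Insert these expansions into $E(U_\e)$. Since $W$ is radial and $\Psi$ has zero spherical means, the terms of order $\e$ vanish, and so do those containing $\mathrm{Ric}$, $R_{ikjl}$ or $\partial_k\Pi$. What remains is
\[
E(U_\e)=\kappa^{-1}\langle F,f\rangle+\e^2(E_1+E_2)+O(\e^3),
\]
where, by Plancherel's theorem and Lemma \ref{lem:moments},
\begin{align*}
E_1&=\int_{\R^{n+1}_+}t^{1-2\g}\Big(\frac{J_1}2t^2|\nabla W|^2+\frac{\operatorname{tr}Z}{n}t^2|\nabla_xW|^2-\frac\s2J_1W^2\Big)\\
&=IA_1\Big(\frac{2-n}2J_1+\frac{2\beta}{3n}\operatorname{tr}Z\Big)=-IA_1|\Pi|^2\,\frac{3n(n-2)-4(4n-5)\beta}{12n(n-1)},\\
E_2&=\int_{\R^{n+1}_+}t^{1-2\g}\big(|\nabla\Psi|^2+4t\,\Pi(\nabla_xW,\nabla_x\Psi)\big)=-IA_1|\Pi|^2\,\frac{8N(\chi)}{n(n+2)}.
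\end{align*}
In the last line we used that the mean of $\Pi(\theta,\theta)^2$ over the unit sphere is $2|\Pi|^2/(n(n+2))$. Likewise $\int_MF_\e U_\e\ud v_h=\langle F,f\rangle+O(\e^3)$. By \eqref{eq:dual},
\begin{equation}\label{eq:lower}
\langle F_\e,P^{-1}F_\e\rangle\ge\langle F,f\rangle+\frac{\kappa IA_1}{n}\,\mathcal C(\chi)|\Pi|^2\e^2+O(\e^3).
\end{equation}

There is a matching upper bound to first order. Since $W$ solves the flat problem with Neumann datum $F$, the expansions above and the trace inequality give
\[
\Big|\int_MF_\e\Phi\ud v_h-\kappa E(U_\e,\Phi)\Big|\le C\e\|\Phi\|_{\mathcal H}\qquad\text{for all }\Phi\in\mathcal H.
\]
By coercivity, the maximum in \eqref{eq:dual} exceeds the value at $U_\e$ by at most $C\e^2$. Thus
\begin{equation}\label{eq:upper}
\langle F_\e,P^{-1}F_\e\rangle=\langle F,f\rangle+O(\e^2).
\end{equation}

On the other hand, \eqref{eq:Gexp} gives
\[
\langle F_\e,P^{-1}F_\e\rangle=\langle F,f\rangle+\e\langle F,K_1*F\rangle+\e^2\iint K_2(y,y')F(y)F(y')\ud y\ud y'+o(\e^2).
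\]
The term $\mathrm{Ric}(x,x)$ in the volume element again drops out. If $\s=2$, so does the term with $\log\e$, because $\int F=0$. As $F$ is radial, we may replace $K_1$ and $K_2$ by their $O(n)$-averages. The kernels $|z|^{1-\s}$, $|z|^{2-\s}$ (for $\s>2$) and $-\log|z|$ have positive Fourier transforms away from the origin. So \eqref{eq:upper} gives the first assertion, and then \eqref{eq:lower} gives the second.
\end{proof}

\subsection{A priori bounds in dimensions $n\ge2+2\g$}

We now prove Theorem \ref{thm:1}. Its second assertion follows from the first. Indeed, $u=P^{-1}u^p$ and $p\ge p_0$ give $\max u\ge c>0$. If $u\le C$ on $M$, then $u$ is bounded in a H\"older space, and so $u\ge c\int u^p\ge c'$ by \eqref{eq:Gbounds}. The $C^k$ bounds follow by iterating $u=P^{-1}u^p$.

Suppose that the first assertion fails. Then there are solutions $u_i$, with exponents $p_i\in[p_0,p_*]$, which tend to infinity along a sequence of points converging to some $\bar x$ with $\Pi(\bar x)\ne0$. We pass to subsequences freely and mostly omit the index $i$.

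\medskip
\textbf{Step 1. The choice of a bubble.} We use a version of the doubling argument of \cite{PQS}. Let $\ell=u^{-(p-1)/(2\g)}$, and start from the points just mentioned. If the ball of radius $\ell(x)^{1/11}$ about the current point $x$ contains a point where $\ell<\ell(x)/2$, move there and repeat. The process stops, and the total displacement tends to zero with $i$. We obtain $x_i\to\bar x$ with
\[
\e:=\ell(x_i)\to0,\qquad u\le Cu(x_i)\quad\text{on }B(x_i,\e^{1/11}).
\]

Take $\vartheta$ and $h^\sharp$ as above, with $x_0=x_i$. We work in the metric $\e^{-2}h^\sharp$, with normal coordinates $y$ and balls $B_r$ centered at $x_i$. Put
\[
\tau=p_*-p,\qquad V=\e^{2\g/(p-1)}u/\vartheta,\qquad G_\e=\e^\s G^\sharp,\qquad \mathrm d\mathfrak m=\vartheta^{-\tau}\mathrm dv_{\e^{-2}h^\sharp}.
\]
Then $V\le C$ on $B_{100\e^{-9/10}}$, and
\begin{equation}\label{eq:V}
V(y)=\int_MG_\e(y,y')V(y')^p\ud\mathfrak m(y').
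\end{equation}
In the coordinate ball we have $\mathrm d\mathfrak m=a\ud y$, where
\begin{equation}\label{eq:a}
\log a=-\tfrac16\e^2\mathrm{Ric}(y,y)+O(\tau\e^2|y|^2+\e^3|y|^3),
\end{equation}
and this expansion may be differentiated. Moreover, by \eqref{eq:Gexp},
\begin{equation}\label{eq:first}
|a(y')G_\e(y,y')-K_0(y-y')|\le C\e(|y|+|y'|)|y-y'|^{-\s}.
\end{equation}
By \eqref{eq:Gbounds},
\begin{equation}\label{eq:harnack}
G_\e(y,y')=\big(1+O(|y|/r)\big)G_\e(0,y')\qquad\text{for }y\in B_{r/2},\ y'\notin B_r .
\end{equation}

Define the tail
\[
T(r)=\int_{M\setminus B_r}G_\e(0,y')V^p\ud\mathfrak m\le V(0).
\]
For each fixed $r$, we have on $B_{r/2}$
\[
V=K_0*(\mathbf 1_{B_r}V^p)+(1+O(|y|/r))T(r)+o(1).
\]
It follows that $V$ converges locally uniformly to a bounded $w\ge0$ with $w(0)=1$ and $w=K_0*w^{\lim p}+c$, for a constant $c\ge0$. Since $K_0\notin L^1$, we must have $c=0$. By (C), $\tau\to0$ and $w$ is a bubble. After moving $x_i$ by $O(\e)$, keeping $\e$ fixed, we may assume that $w$ is centered at the origin.

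\medskip
\textbf{Step 2. Decay.} The functions $T$ converge locally uniformly to the tail of $w$, which is $O(r^{-n})$. Fix $r_0$ such that the latter is less than $r^{\g-n}$ for $r\ge r_0$. Let $R$ be the largest number in $[r_0,\e^{-9/10}]$ such that $T(r)\le r^{\g-n}$ on $[r_0,R]$, and put $\mu=T(R)$. Either $\mu=R^{\g-n}$ or $R=\e^{-9/10}$. Since $n-\g/2>5/2$, in both cases
\begin{equation}\label{eq:R}
R\to\infty,\qquad\e R\to0,\qquad R^{\g/2-n}=o(\mu+\e^2).
\end{equation}
We claim that
\begin{equation}\label{eq:decay}
V\le C\jp{y}^{-\s}\quad\text{on }B_{2R}.
\end{equation}

For $r_0\le r\le R$, \eqref{eq:Gbounds} gives $\int_{B_{100r}\setminus B_r}V^p\le Cr^\s T(r)\le Cr^{-\g}$. In particular $\int_{B_{100R}}V^p\le C$. Let $2r_0\le r=|y_0|\le2R$, and let $y_1$ maximize $(r/2-|y-y_0|)^\s V(y)$ over $B(y_0,r/2)$. Put $d_1=r/2-|y_1-y_0|$, so that $V\le2^\s V(y_1)$ on $B'=B(y_1,d_1/2)$.

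In \eqref{eq:V} at $y=y_1$, the set $M\setminus B_{4r}$ contributes at most $CT(r/2)\le Cd_1^{-\s}$, and $B_{4r}\setminus B'$ contributes at most $Cd_1^{-\s}$. The ball $B'$ contributes at most
\[
C\|V^p\|_{L^\infty(B')}^{\s/n}\|V^p\|_{L^1(B')}^{2\g/n}\le CV(y_1)\,r^{-2\g^2/n},
\]
because $V\le C$ and $p\s/n\ge1$ for large $i$. For $r$ larger than a fixed constant this term can be absorbed. Hence $(r/2)^\s V(y_0)\le d_1^\s V(y_1)\le C$, which proves \eqref{eq:decay}.

We may assume $\s\tau\le\g/2$, so that on $B_{2R}$
\begin{equation}\label{eq:powers}
V^{p-1}\le C\jp{y}^{-3\g},\qquad V^p\le C\jp{y}^{-n-3\g/2},\qquad V^{p+1}\le C\jp{y}^{-2n+\g/2}.
\end{equation}

\medskip
\textbf{Step 3. The distance to a bubble.} Among the bubbles with parameters near those of $w$, let $w_i$ be closest to $V$ in $L^2(B_1)$. Then $w_i\to w$, and $v=V-w_i$ is orthogonal in $L^2(B_1)$ to the tangent space at $w_i$. We claim that on $B_R$
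\begin{equation}\label{eq:v}
|v|\le C\omega,\qquad\omega(y):=(\e+\tau)\jp{y}^{-1}+\mu',\qquad\mu':=\mu+R^{\g/2-n}.
\end{equation}
We use the elementary bounds
\begin{equation}\label{eq:conv}
K_0*\jp{\cdot}^{-s}\le C\jp{y}^{2\g-s}\quad(2\g<s<n),\qquad K_0*\jp{\cdot}^{-s}\le C\jp{y}^{-\s}\quad(s>n).
\end{equation}
By iteration they show that a bounded solution of $\psi=\mathcal K\psi+O(\jp{y}^{1-\s})$ is $O(\jp{y}^{1-\s})$. Such a solution belongs to $L^2(q\ud y)$, since $n\ge3$.

Write $V^p-w_i^p=q_iv$, where $0\le q_i\le C\jp{y}^{-3\g}$ and $q_i\to q$. On $B_R$,
\begin{equation}\label{eq:lin}
v=K_0*(\mathbf 1_{B_R}q_iv)+S_1+S_2+S_3,
\end{equation}
where
\begin{gather*}
S_1=\int_{B_R}(aG_\e-K_0)V^p\ud y',\qquad S_2=K_0*\big(\mathbf 1_{B_R}(w_i^p-w_i^{p_*})\big),\\
S_3=\int_{M\setminus B_R}G_\e V^p\ud\mathfrak m-K_0*\big(\mathbf 1_{\R^n\setminus B_R}w_i^{p_*}\big).
\end{gather*}
By \eqref{eq:first}, \eqref{eq:powers} and \eqref{eq:conv}, we have $|S_1|\le C\e\jp{y}^{1-\s}$ and $|S_2|\le C\tau\jp{y}^{-\s}$. Using \eqref{eq:powers} on $B_{2R}\setminus B_R$ and \eqref{eq:harnack} outside $B_{2R}$, we get $|S_3|\le C\mu'$. As $\s\ge2$, all three are $O(\omega)$. Since $1+3\g<n$, we also have $K_0*(\jp{\cdot}^{-3\g}\omega)\le C\jp{y}^{-\g}\omega$.

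Suppose that $D=\sup_{B_R}|v|/\omega\to\infty$. By \eqref{eq:lin}, $|v|/\omega\le CD\jp{y}^{-\g}+C$, so the supremum is attained in a fixed ball. The functions $v/(D\omega(0))$ are bounded by $1$. By \eqref{eq:lin} they converge locally uniformly to a nonzero bounded solution of $\psi=\mathcal K\psi$. By (D), this solution lies in the tangent space at $w$. It is also orthogonal to that space in $L^2(B_1)$, which is impossible. This proves \eqref{eq:v}.

Let $\rho=\mathbf 1_{B_R}aV^p$ and $\rho_0=w_i^{p_*}$. By \eqref{eq:a}, \eqref{eq:powers} and \eqref{eq:v}, we have $|\rho-\rho_0|\le C\jp{y}^{-3\g}\omega$ on $B_R$. The function $\rho_0$ is radial about its center, so $\langle\rho_0,K_1*\rho_0\rangle=0$ by Proposition \ref{prop:green}. Since $K_1$ is even,
\begin{equation}\label{eq:K1id}
\langle\rho,K_1*\rho\rangle=\langle\rho-\rho_0,K_1*(\rho+\rho_0)\rangle,\qquad|K_1*(\rho+\rho_0)|\le C\jp{y}^{1-\s}.
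\end{equation}
The part of this pairing outside $B_R$ is $O(R^{1-n})=O(\mu'R)$. Therefore
\begin{equation}\label{eq:K1}
|\langle\rho,K_1*\rho\rangle|\le C(\e+\tau+\mu'R).
\end{equation}

\medskip
\textbf{Step 4. The Pohozaev identity.} Let $\zeta$ be a cut-off function equal to $1$ on $B_R$ and supported in $B_{2R}$, with $|\nabla\zeta|\le C/R$. Let $Y=\zeta\,y\cdot\nabla$, and put
\[
\Lambda(y,y')=\Big(Y_y+Y_{y'}+\frac\s2\zeta(y)+\frac\s2\zeta(y')\Big)G_\e(y,y').
\]
The field $Y$ is uniformly Lipschitz, and $|(\nabla_y+\nabla_{y'})G_\e|\le C\e G_\e$ in the coordinate ball by \eqref{eq:Gexp}. With \eqref{eq:Gbounds}, this gives $|\Lambda|\le CG_\e$. Now push the measure $V^p\mathrm d\mathfrak m$ forward by the flow of $Y$, and differentiate its energy with respect to the kernel $G_\e$. By \eqref{eq:V}, we obtain
\begin{equation}\label{eq:poh}
\int V^p\Big(YV+\frac\s2\zeta V\Big)\ud\mathfrak m=\frac12\iint\Lambda(y,y')V(y)^pV(y')^p\ud\mathfrak m\ud\mathfrak m .
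\end{equation}

Below, $c_1,c_2,c_3$ denote positive constants. The left side of \eqref{eq:poh} equals
\[
\int V^{p+1}\Big(\frac\s2\zeta-\frac{\operatorname{div}Y+Y\log a}{p+1}\Big)a\ud y=-(c_1+o(1))\tau+o(\e^2)+O(R^{\g/2-n}).
\]
Here we used $n/(p_*+1)=\s/2$, \eqref{eq:a}, \eqref{eq:powers} and $\int w^{p_*+1}\mathrm{Ric}(y,y)\ud y=0$.

On the right side, the pairs with a point in $B_{2R}\setminus B_R$ contribute at most
\[
C\int_{B_{2R}\setminus B_R}V^{p+1}=O(R^{\g/2-n}).
\]
For $y\in B_R$ and $y'\notin B_{2R}$ we have $\Lambda=(\s/2+O(|y|/R))G_\e(0,y')$. These pairs and the symmetric ones therefore contribute $(c_2+o(1))\mu+O(R^{\g/2-n})$.

On $B_R\times B_R$ we have $\Lambda=\e\partial_\e G_\e$. If $\s>2$, then \eqref{eq:Gexp} shows that $\e^{-2}(\Lambda-\e K_1)-2K_2\to0$ off the diagonal, and that
\[
|\Lambda-\e K_1|\le C\e^2(|y|+|y'|)^2|y-y'|^{-\s}.
\]
If $\s=2$, the same bound holds for $\Lambda-\e K_1+2b\e^2\log(\e|y-y'|)$. In both cases the bound is integrable against $\jp{y}^{-n-\g}\jp{y'}^{-n-\g}$. By Proposition \ref{prop:green}, $b$ tends to a positive limit. So dominated convergence and \eqref{eq:b} give
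\[
\frac12\iint\Lambda\,\rho(y)\rho(y')\ud y\ud y'=\frac\e2\langle\rho,K_1*\rho\rangle+(c_3+o(1))\e^2L_\e,
\]
where $L_\e=1$ if $\s>2$ and $L_\e=\log(1/\e)$ if $\s=2$. Collecting the terms and using \eqref{eq:R}, we arrive at
\begin{equation}\label{eq:balance}
(c_1+o(1))\tau+(c_2+o(1))\mu+(c_3+o(1))\e^2L_\e+\frac\e2\langle\rho,K_1*\rho\rangle=0 .
\end{equation}

\medskip
\textbf{Step 5. Conclusion.} By \eqref{eq:R}, \eqref{eq:K1} and \eqref{eq:balance},
\[
\tau+\mu'+\e^2L_\e\le C\e^2 .
\]
If $\s=2$, this is already a contradiction.

Let $\s>2$. Then $|v|\le C\e\jp{y}^{-1}$ on $B_R$, and $S_2,S_3=O(\e^2)$. We still write $K_1$ for the limit of the kernels $K_1$, so that $S_1/\e\to K_1*w^{p_*}$ pointwise. By \eqref{eq:lin}, $v/\e$ converges pointwise to a bounded solution of
\[
(1-\mathcal K)\psi=K_1*w^{p_*}.
\]
As noted in Step 3, $\psi\in L^2(q\ud y)$. Pairing the equation with $qw$ gives
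\[
(1-p_*)\langle q\psi,w\rangle=p_*\langle w^{p_*},K_1*w^{p_*}\rangle=0 .
\]
Thus $\psi$ is orthogonal to the top eigenfunction of $\mathcal K$. Also $(\rho-\rho_0)/\e\to q\psi$ pointwise, and $\mu'R/\e\to0$. So dominated convergence in \eqref{eq:K1id}, followed by (D), gives
\[
\frac1\e\langle\rho,K_1*\rho\rangle\to2\langle q\psi,K_1*w^{p_*}\rangle=2\langle q\psi,(1-\mathcal K)\psi\rangle\ge0 .
\]
This contradicts \eqref{eq:balance}, and Theorem \ref{thm:1} is proved.\qed

\subsection{Counterexamples in dimensions $2\le n<2+2\g$}

We shall construct an example on which the sharp Sobolev inequality holds and is always strict. The dimension enters through the next lemma. Fix a smooth radial $\zeta$ with $\mathbf 1_{B_1}\le\zeta\le\mathbf 1_{B_2}$.

\begin{lemma}\label{lem:flat}
Let $2\le n<2+2\g$ and $c_0>0$. There is $\theta>0$ such that, for every trace-free symmetric matrix $Z$ with $|Z|\le\theta$ and every real $u\in\dot H^\g(\R^n)$,
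\[
S\|u\|^2_{L^{2n/\s}}\le\int\mathsf m\,|\hat u|^2\ud\xi,\qquad\mathsf m(\xi):=|\xi|^{2\g}\big(1+c_0\zeta(\xi)-\theta\jp{\xi}^{-2}\big)+Z(\xi,\xi)\jp{\xi}^{2\g-3}.
\]
\end{lemma}

\begin{proof}
Write $\|\cdot\|$ for the norm of $\dot H^\g$, and put
\[
\|u\|_*^2=\int|\xi|^{2\g}\jp{\xi}^{-2}|\hat u|^2,\qquad\|u\|_\flat^2=\int|\xi|^{2\g}\zeta|\hat u|^2 .
\]
Decompose $u=B+v$ as in (E). The function $|\xi|^{2\g}|\hat B(\xi)|$ is a multiple of $\vp(\lambda|\xi|)$, so it is radial and nonincreasing. Since $|\xi|^{-2-2\g}$ is integrable at infinity,
\[
\|B\|_*\le C\|B\|_\flat\le C(\|u\|_\flat+\|v\|).
\]
The quadratic form containing $Z$ vanishes on $B$, and its symbol is at most $\theta|\xi|^{2\g}\jp{\xi}^{-1}$ in absolute value. Its value on $u$ is therefore at most $\theta\|v\|(2\|B\|_*+\|v\|)$ in absolute value. Hence, by (E),
\[
\int\mathsf m|\hat u|^2-S\|u\|^2_{L^{2n/\s}}\ge c\|v\|^2+c_0\|u\|_\flat^2-C\theta\big(\|u\|_\flat^2+\|v\|^2\big),
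\]
which is nonnegative for small $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
\textbf{The metric.} Let $\delta,\eta>0$ be small. Let $M=\R^n/(\delta^{-1}\mathbb Z)^n$, viewed as the boundary of $X=D^2\times\mathbb T^{n-1}$. Away from the core torus we take $g^+=t^{-2}(dt^2+h_t)$, where $h_t$ is a diagonal matrix depending only on $t$. Let $r=-\log t$, and let $H=\Delta_{g^+}r=n-tJ$ be the mean curvature of the level sets. Fix a diagonal trace-free $\Pi_0$ with $|\Pi_0|=1$. We require the following.
\begin{itemize}
\item[(a)] For $t\le1$, $h_t=\exp\big(-2\delta t\,\Pi_0+\frac{\delta^2t^2}{2n(n-1)}\mathrm{Id}\big)$.
\item[(b)] For $1\le t\le1+\eta$, $n-\delta^2\le H\le2n$. For each $j$, $h_t^{jj}\ge\eta^{-2}$ on a subinterval of length $\eta/(2n)$.
\item[(c)] For $t\ge1+\eta$, $H\ge2n$.
\end{itemize}
The conditions on $H$ constrain only $\det h_t$, so (b) can be met because $n\ge2$. To close the metric smoothly at some $r=r_*$, let the length of the first circle be $\frac{\pi}{n}\sinh(2n(r-r_*))$ near $r_*$, and let the other lengths be constant there.

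By (a), $\Pi=\delta\Pi_0\ne0$ and \eqref{eq:J} holds. Since $|\nabla r|=1$ and $\Delta_{g^+}r\ge n-\delta^2$, we have $\lambda_1\ge(n-\delta^2)^2/4>n^2/4-\g^2$. So (B) applies. By symmetry, $P$ is a Fourier multiplier, with eigenvalues $\mathsf p(\xi)$.

\medskip
\textbf{The interior.} Let $X'=\{t\ge1+\eta\}$ and $v=t^{\s/2}U$. Integration by parts shows that the part of $E(U)$ over $X'$ is
\[
\int_{X'}\Big(|\nabla v|^2-\Big(\frac{n^2}4-\g^2\Big)v^2\Big)+\frac\s2\int_{\partial X'}v^2,
\]
with all quantities taken in $g^+$. Expanding $\int_{X'}|\nabla v+\frac\s4v\nabla r|^2\ge0$ and using (c), we see that this is at least $\frac\s4\int_{\partial X'}v^2$.

Now consider the mode of frequency $\xi$ with profile $U(t)$, and put $k=|\xi|$. On $[1,1+\eta]$ the weight $t^{1-2\g}\sqrt{\det h_t}$ is close to $1$, and $\mathcal V\ge-C\delta^2$. Either $\int_1^{1+\eta}U'^2\ge\eta^{-1/2}U(1)^2$, or $U=(1+O(\eta^{1/4}))U(1)$ on this interval. In view of (b), the energy of the mode over $\{t\ge1\}$, per unit volume of $M$, is at least
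\begin{equation}\label{eq:robin}
\min\{c\eta^{-1/2},\ \s/8+ck^2/\eta\}\,U(1)^2 .
\end{equation}
In the flat half-space the least energy over $\{t\ge1\}$ is $e(k)U(1)^2$, where $e(k)=-k\vp'(k)/\vp(k)$ is continuous and $e(0)=0$. Given $k_*\ge2$, we choose $\eta$ so small that \eqref{eq:robin} is at least $(e(k)+\s/16)U(1)^2$ for all $k\le k_*$.

\medskip
\textbf{The multiplier.} For $k\le k_*$, the energy over $\{t\le1\}$ is an $O(\delta)$ perturbation of the flat one. Adding $\frac\s{16}U(1)^2$ to the flat energy strictly increases its minimum under the constraint $U(0)=1$, and the minimum depends continuously on $k$. So there is $c_4=c_4(n,\g)>0$ such that
\begin{equation}\label{eq:low}
\mathsf p(\xi)\ge k^{2\g}+c_4\mathbf 1_{\{k\le2\}}-C(k_*)\delta\qquad(k\le k_*).
\end{equation}

For $k\ge k_*$ we discard \eqref{eq:robin} and take $\vp(kt)$ as an approximate minimizer on $[0,1]$. By (a), its energy is
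\[
\kappa^{-1}k^{2\g}+2\delta A_2\Pi_0(\xi,\xi)k^{2\g-3}+O(\delta^2k^{2\g-2}+e^{-k}).
\]
The energy is coercive for the norm $\big(\int_0^1t^{1-2\g}(U'^2+k^2U^2)\big)^{1/2}$. Its first variation at $\vp(kt)$, on functions vanishing at $0$, has dual norm $O(\delta k^{\g-1}+e^{-k/2})$. Thus, with $Z=2\kappa\delta A_2\Pi_0$,
\begin{equation}\label{eq:high}
\mathsf p(\xi)\ge k^{2\g}+Z(\xi,\xi)k^{2\g-3}-C(\delta^2k^{2\g-2}+e^{-k})\qquad(k\ge k_*).
\end{equation}

Apply Lemma \ref{lem:flat} with $c_0=c_4/8$. Choose $k_*$ large, then $\eta$ as above, and then $\delta$ small. By \eqref{eq:low} and \eqref{eq:high},
\begin{equation}\label{eq:gap}
\mathsf p(\xi)\ge\mathsf m(\xi)+c_5\jp{\xi}^{2\g-2},
\end{equation}
where $c_5>0$ does not depend on $\delta$.

\medskip
\textbf{The Sobolev inequality on $M$.} Fix a real $\phi\in C_c^\infty((0,1)^n)$ with $\int\phi^2=1$, and let $\phi_x=\phi(\delta(\cdot-x))$. Regard $u\in C^\infty(M)$ as a periodic function, and write $\operatorname{avg}$ for the mean over $x$ in a period cell. Minkowski's inequality and Lemma \ref{lem:flat} give
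\[
S\|u\|^2_{L^{2n/\s}(M)}\le S\operatorname{avg}\|\phi_xu\|^2_{L^{2n/\s}(\R^n)}\le\sum_\xi(\mathsf m*\nu_\delta)(\xi)\,|u_\xi|^2 .
\]
Here $u_\xi$ are the orthonormal Fourier coefficients of $u$, and $\nu_\delta=\delta^{-n}|\hat\phi(\cdot/\delta)|^2$ is an even, rapidly decreasing probability density. Uniformly for $|Z|\le\theta$, the symbol $\mathsf m$ is locally H\"older continuous and satisfies $|\nabla^2\mathsf m|\le C|\xi|^{2\g-2}$ for $|\xi|\ge1$. Hence $\mathsf m*\nu_\delta\le\mathsf m+o(1)\jp{\xi}^{2\g-2}$ as $\delta\to0$. By \eqref{eq:gap}, for small $\delta$,
\begin{equation}\label{eq:strict}
\langle u,Pu\rangle>S\|u\|^2_{L^{2n/\s}(M)}\qquad\text{for all }u\in C^\infty(M)\setminus\{0\}.
\end{equation}
In particular $P>0$, so \eqref{eq:hyp} holds.

Let $S_p=\inf\langle u,Pu\rangle/\|u\|^2_{L^{p+1}}$. Concentrating test functions give $\limsup_{p\uparrow p_*}S_p\le S_{p_*}\le S$. For $p<p_*$ the infimum is attained, and by (B) the minimizer can be taken nonnegative. A multiple $u_p$ of it solves \eqref{eq:main}. It is positive because the Green function is, and smooth by the usual subcritical bootstrap. Suppose that $u_p$ stayed bounded along a sequence $p\uparrow p_*$. As at the start of the previous subsection, a subsequence would converge smoothly to a positive $u$ with $\langle u,Pu\rangle\le S\|u\|^2_{L^{2n/\s}}$. This contradicts \eqref{eq:strict}.
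\end{proof}

\begin{remark}
The solutions in Theorem \ref{thm:2} are slightly subcritical. They rule out estimates that are uniform in $p$, such as those of Theorem \ref{thm:1} and \cite{KMW2}. We make no claim about noncompactness at the single exponent $p=p_*$ when $n<2+2\g$.
\end{remark}

\end{document}
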